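\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title[Infinitely Many Lefschetz Fibrations on a Simply-Connected $4$-Manifold]
{Infinitely Many Lefschetz Fibrations\\ on a Simply-Connected Symplectic $4$-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $g\geq 2$ we construct a closed, simply-connected, minimal
symplectic 4-manifold that carries infinitely many pairwise
non-isomorphic Lefschetz fibrations of genus $g$. The fibers of all these
fibrations are homologous, and they are symplectic with respect to a single
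form. This answers two questions of Lee and Serv\'an. For $g\geq 3$ the
underlying smooth manifold can be taken to be a Horikawa surface.
\end{abstract}

\maketitle


\section{Introduction}

By work of Kas and Moishezon, a nontrivial relatively minimal Lefschetz
fibration of genus one over $S^2$ is determined by the Euler characteristic
of its total space (see \cite{gs}). How far the total space determines a
fibration of given higher genus is a question that goes back to Smith.
Arbitrarily large finite families of fibrations with the same genus and
total space were found by Park and Yun \cite{py} and by Baykur \cite{ba}.
The first infinite families are due to Lee and Serv\'an \cite{ls}. They
live on blow-ups of ruled surfaces of negative Euler characteristic, so the
total spaces are neither simply-connected nor minimal. The same paper gives
infinite families whose total spaces are simply-connected and homeomorphic,
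and leaves their diffeomorphism types undetermined. It also asks whether
infinite families with diffeomorphic total spaces exist in odd genus, and
whether they exist among hyperelliptic fibrations
\cite[Questions 1.13 and 1.14]{ls}. We show that infinite families exist on
\emph{simply-connected} minimal symplectic manifolds in \emph{every} genus
$g\geq 2$. Every fibration of genus two is hyperelliptic, so both questions
have an affirmative answer.

Our construction has some resemblance to that of Etg\"u and Park \cite{ep}. Working
in the neck of a fiber sum, they mix the fiber with a Lagrangian rim torus to
obtain new symplectic surfaces in a fixed manifold, and they tell these
surfaces apart by a computation with Burau matrices. We work with a
whole fibration. Twisting along a rim torus in the neck produces a new
fibration whose fiber differs from the old one by a multiple of the rim
torus. We combine such twists so that the rim tori cancel in homology while
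the monodromy group keeps changing. In genus two the change is detected by
the action on the homology of the fiber, which comes from the Burau
representation at $-1$, reduced modulo primes. In higher genus we follow
\cite{ls} in using the Johnson homomorphism.

To see that the total space does not change we use a Lagrangian disk with
boundary on the rim torus. That such disks make torus surgeries smoothly
trivial is Gompf's fishtail lemma \cite{go}. The idea of building a disk from
sections, thimbles and the graph of a map between two pairs of pants is due
to Akhmedov and Katzarkov \cite{ak} and, in the symplectic category, to
Akhmedov, Auroux and Katzarkov \cite{aak}. They used it to identify the two
deformation types of Horikawa surfaces. We need a version for arbitrary
genus and arbitrary summands, in which one symplectic form accommodates
arbitrarily many successive twists, and we prove it in full.

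The main result, Theorem~\ref{theorem:main}, is stated in
Section~\ref{sec:main}. In Section~\ref{sec:form} we put a symplectic form on
a fiber sum of three fibrations, and in Section~\ref{sec:disks} we find the
Lagrangian disks. Section~\ref{sec:twist} turns the disks into
symplectomorphisms and computes their effect on the fiber class. The
fibrations are distinguished in Section~\ref{sec:monodromy}, and
Section~\ref{sec:generalization} extends the result to other summands.


\section{Lefschetz Fibrations and the Main Result}
\label{sec:main}

We refer to \cite{gs} and \cite{fm} for background. Let $S$ be a compact
oriented surface of genus $g\geq 2$ with one boundary component, and let
$\Sigma=S\cup\Delta$ be obtained by attaching a disk. We write $t_c$ for the
right-handed Dehn twist along $c$, and $S^1=\rr/\zz$. By a
\emph{factorization} we mean a relation
\[
t_{v_1}\cdots t_{v_m}=t_{\partial S}\quad\text{in }\Mod(S),
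\]
where the curves $v_j$ are essential in $\Sigma$. It determines a relatively
minimal Lefschetz fibration over $S^2$ with fiber $\Sigma$, vanishing cycles
$v_j$, and a section of square $-1$.

If a Lefschetz fibration over $S^2$ has a section, the fundamental group of
its total space is the quotient of $\pi_1(\Sigma)$ by the vanishing cycles.
Two fibrations are \emph{isomorphic} if they are related by
orientation-preserving diffeomorphisms of the total spaces and of the bases.
The \emph{monodromy group} is the subgroup of $\Mod(\Sigma)$ generated by
the twists along the vanishing cycles. Its conjugacy class is an isomorphism
invariant.

\begin{theorem}\label{theorem:main}
For every $g\geq 2$ there is a closed, simply-connected, minimal symplectic
$4$-manifold $(X_g,\omega)$ with infinitely many pairwise non-isomorphic
Lefschetz fibrations $X_g\to S^2$ of genus $g$, whose fibers are all
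$\omega$-symplectic and all represent the same class in $H_2(X_g;\zz)$. The
manifold $X_2$ is homeomorphic to
$3\mathbb{CP}^2\#15\overline{\mathbb{CP}}{}^2$.
\end{theorem}

\begin{remark}
The bound $g\geq 2$ is sharp, by the theorem of Kas and Moishezon.
\end{remark}

Sections \ref{sec:form}--\ref{sec:monodromy} contain the proof.


\section{A Symplectic Form on a Threefold Fiber Sum}
\label{sec:form}

\begin{definition}\label{def:data}
\emph{Gluing data} consist of three factorizations $W_0,W_1,W_2$ and a
compact pair of pants $Q\subset\operatorname{int}S$, with boundary curves
$c_0,c_1,c_2$, such that $S\setminus Q$ is connected and $c_i$ is isotopic to
one of the curves of $W_i$ for $i=1,2$.
\end{definition}

All three curves $c_i$ are nonseparating. The point is that $c_0$ need not be
a vanishing cycle. We fix gluing data, an area form $\sigma$ on $S$, and a
number $\varepsilon$ with $0<3\varepsilon<\int_Q\sigma$.

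\subsection{The Three Blocks}
Let $R$ be a large constant, to be chosen below. Extend $\sigma$ over
$\Delta$ as $d\rho\wedge d\psi$, where $\rho\in[0,R+1]$ is the area
coordinate and $\psi\in S^1$ is the angle. Put
$S^+=S\cup\{\rho\geq R\}$. Let $h:\Sigma\to\rr$ be a smooth function which is
a nondecreasing function of $\rho$ on $\Delta$, equals $\rho$ for
$\rho\leq R+\frac13$, and is constant on $S\cup\{\rho\geq R+\frac23\}$. We
arrange that $(S^+,\sigma,dh)$ does not depend on $R$.

On the base plane we use the area coordinate $s\geq 0$ and the angle
$\theta\in S^1$. Over $\{s>0\}$ consider the trivial $\Sigma$-bundle with the
form
\begin{equation}\label{eq:model}
\sigma+d(s-h)\wedge d\theta .
\end{equation}
Its holonomy around the origin is $(\rho,\psi)\mapsto(\rho,\psi+h'(\rho))$,
which restricts to a right-handed boundary twist of $S^+$. For
$\rho\leq R+\frac13$, the form (\ref{eq:model}) is the product form
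$d\rho\wedge d\hat\psi+ds\wedge d\theta$, where $\hat\psi=\psi-\theta$.

\begin{lemma}\label{lemma:core}
For large $s_0$ and $i=0,1,2$ there is a Lefschetz fibration over
$\{s\leq s_0\}$ with fiber $S^+$, and a symplectic form on it with symplectic
fibers, with the following properties.

{\rm (i)} The form is $d\rho\wedge d\hat\psi+ds\wedge d\theta$ near
$\rho=R$, and it is given by $(\ref{eq:model})$ near $s=s_0$.

{\rm (ii)} For a distinguished system of vanishing paths ending at
$(s,\theta)=(s_0,0)$, the boundaries of the Lagrangian thimbles lie in
$\operatorname{int}S$ and are isotopic to the curves of $W_i$. For $i=1,2$
one of them is $c_i$.
\end{lemma}

\begin{proof}
Choose a primitive $\lambda$ of $\sigma$ on $S^+$ with $\int_{c_i}\lambda=0$.
We can represent the curves of $W_i$ in $\operatorname{int}S$ so that $c_i$ is
among them (if $i\neq 0$) and $\int_v\lambda=0$ for each nonseparating curve
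$v$. Indeed, the symplectic flow generated by a closed 1-form dual to a curve
meeting $v$ once changes $\int_v\lambda$ by any prescribed amount.

The standard local models of a critical point \cite[Section 1]{se} glue to a
Lefschetz fibration over a disk with these vanishing cycles. It carries a
closed, fiberwise positive 2-form, it is trivial near $\partial S^+$, and its
boundary holonomy $\Phi$ is the product of the model Dehn twists. A model
twist satisfies
$[t_v^*\lambda-\lambda]=\pm(\int_v\lambda)\,\mathrm{PD}[v]$ in
$H^1(S^+;\rr)$. This vanishes for all our curves, because
$\mathrm{PD}[v]=0$ when $v$ separates. Thus $\Phi$ is exact, and so is the
holonomy of (\ref{eq:model}).

These two maps are isotopic relative to the boundary. By Moser's theorem they
are joined by a compactly supported symplectic isotopy. Its flux vanishes,
since $\partial S^+$ is connected and so $H^1(S^+,\partial S^+)\cong
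H^1(S^+)$. Hence they are Hamiltonian isotopic \cite[Section 10.2]{ms}.
Attach to the base an annulus over which the 2-form interpolates between the
two mapping tori by means of this Hamiltonian isotopy, with trivial parallel
transport along $\theta=0$. Adding a large area form from the base gives the
required symplectic form. The constant $s_0$ can be increased using
(\ref{eq:model}).
\end{proof}

From now on ``vanishing cycle'' refers to the actual curves in (ii). We may
take each vanishing path to run along $\theta=0$ near its end.

\begin{lemma}\label{lemma:block}
For large $R$, the fibrations of Lemma~$\ref{lemma:core}$ extend to
symplectic Lefschetz fibrations $A_i$ over a disk, with symplectic fiber
$\Sigma$ and no further critical points, such that the following hold.

{\rm (i)} $A_i$ contains a copy of $C_i=S\times[-1,\varepsilon]\times S^1$
on which the form is $\sigma+d\mu\wedge d\theta$ and the fibration is the
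projection to the coordinates $(\mu,\theta)$. Near
$\partial A_i=\Sigma\times\{\varepsilon\}\times S^1$ this description holds
on all of $\Sigma$.

{\rm (ii)} Each vanishing cycle $v$ has a Lagrangian thimble that meets $C_i$
in $v\times[-1,\varepsilon]\times\{0\}$.

{\rm (iii)} Let $\alpha\subset S$ be an embedded arc from $\partial S$ to an
interior point which smoothly continues a radius of $\Delta$. There is an
embedded Lagrangian disk $E_i(\alpha)\subset A_i$ that meets $C_i$ in the
collar $\alpha\times\{0\}\times S^1$ of its boundary, and is disjoint from
the thimbles outside $C_i$.
\end{lemma}

\begin{proof}
Take $R>s_0+5$. Choose $\beta:\Sigma\to(0,1]$ which depends only on $\rho$
in $\Delta$, equals $1$ on $S\cup\{\rho\geq R-1\}$, and equals a constant
less than $\varepsilon/(s_0+1)$ for $\rho\leq R-2$. For $s\leq s_0+1$ we then
have $\beta s-h<\varepsilon$ everywhere and $\beta s-h<-1$ on $S$. So there is
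a smooth function $\mu$ on $\Sigma\times[0,s_0+1]$ such that
\[
\partial_s\mu>0,\qquad \mu=\beta s-h\ \text{ for } s\leq s_0+\tfrac14,\qquad
\mu=s-s_0-1+\varepsilon\ \text{ near } s=s_0+1,
\]
and such that $\mu$ depends only on $s$ over $S$.

To the fibration of Lemma~\ref{lemma:core} attach
$\{\rho\leq R\}\times\{s\leq s_0\}$, with fiber coordinates
$(\rho,\hat\psi)$, and then attach $\Sigma\times[s_0,s_0+1]\times S^1$. On
both new pieces use the form $\sigma+d\mu\wedge d\theta$, where
$\sigma=d\rho\wedge d\psi$ on $\Delta$. On the first piece this equals
$d\rho\wedge d\hat\psi+d(\beta s\,d\theta)$, which is smooth across $s=0$.
The form is positive on the fibers, and its square is
$2\,\partial_s\mu\;\sigma\wedge ds\wedge d\theta>0$. Using $\mu$ as a
coordinate over $S$ gives (i), and continuing the vanishing paths along
$\theta=0$ gives (ii).

For (iii), extend $\alpha$ along the radius to the center of $\Delta$. For
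each point $z$ of the extended arc other than the center, there is exactly
one $s>0$ with $\mu(z,s)=0$, and $s>s_0$ if $z\in S^+$. Let $E_i(\alpha)$ be
the closure of the union of the circles $\{(z,s)\}\times S^1$. Both $\sigma$
and $d\mu$ vanish on it, so it is Lagrangian. Near the center it is given by
$\rho=\beta s$ and $\hat\psi+\theta=\text{constant}$. This is a linear plane
in Cartesian coordinates, so $E_i(\alpha)$ is a smooth disk. The thimbles lie
in the fibration of Lemma~\ref{lemma:core} and in
$S\times[s_0,s_0+1]\times S^1$, so they can meet $E_i(\alpha)$ only in $C_i$.
\end{proof}

\subsection{The Closed Manifold}
Let $P$ be a pair of pants with an area form $\nu$ of total area
$\int_Q\sigma-3\varepsilon$. Define
\[
(X,\omega)=(\Sigma\times P,\ \sigma+\nu)\,\cup A_0\cup A_1\cup A_2 .
\]
This is a fiber sum of the three fibrations given by the $W_i$, and its
fibers are symplectic. Let $P_0$ be the union of $P$ with the three annuli
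$\{0\leq\mu\leq\varepsilon\}$, over which we extend $\nu$ as
$d\mu\wedge d\theta$. Then $X$ contains the symplectic product $S\times P_0$,
and
\begin{equation}\label{eq:area}
\int_{P_0}\nu=\int_Q\sigma .
\end{equation}

Let $\varphi$ be an area-preserving diffeomorphism supported in
$\operatorname{int}S$. Cut $X$ along
$S\times\{-\frac34\}\times S^1\subset C_0$, and glue the side
$\mu\leq-\frac34$ back to the other side by $\varphi\times\mathrm{id}$. The
result $X(\varphi)$ is a symplectic Lefschetz fibration with symplectic
fibers. Seen from $P$, its vanishing cycles are those of $A_1$ and $A_2$
together with the images under $\varphi$ of those of $A_0$. The center of
$\Delta$ gives a section.


\section{Lagrangian Disks with Boundary on a Rim Torus}
\label{sec:disks}

A simple closed curve $c\subset\operatorname{int}S$ determines a Lagrangian
rim torus
\[
T_c=c\times\{-\tfrac12\}\times S^1\subset C_0 .
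\]

\begin{definition}
We call $c$ \emph{capped} if there is an embedded Lagrangian disk
$D\subset X$ with boundary on $T_c$ which coincides near $T_c$ with
$c\times\{\mu\geq-\frac12\}\times\{0\}$, and which is disjoint from
$\{\mu<-\frac12\}\subset C_0$.
\end{definition}

\begin{lemma}\label{lemma:thimble}
The vanishing cycles of $A_1$ and $A_2$ are capped, by disks disjoint from a
fixed fiber $F$ over a point of $P$.
\end{lemma}

\begin{proof}
Continue the vanishing path through $P$, avoiding the chosen point, and then
along $\theta=0$ into $C_0$. Over this continuation the thimble of $v$ is the
product of $v$ with the path.
\end{proof}

To cap $c_0$ we use the Lagrangian pair of pants of Matessi \cite{mt} and
Mikhalkin \cite{mi}. Consider $\rr^2\times T^2$ with coordinates
$(x,\mu;y,\theta)$ and form $dx\wedge dy+d\mu\wedge d\theta$, and the three
Lagrangian half-cylinders
\begin{gather*}
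Z_1=\{x=\mu\geq 0,\ y+\theta=\tfrac12\},\qquad
Z_2=\{x\leq 0,\ \mu=0,\ y=0\},\\
Z_3=\{x=0,\ \mu\leq 0,\ \theta=0\}.
\end{gather*}

\begin{lemma}[cf.\ \cite{mt}, \cite{mi}]\label{lemma:pants}
For every $r>0$ there is a properly embedded Lagrangian sphere with three
punctures which agrees with $Z_1\cup Z_2\cup Z_3$ outside
$\{x^2+\mu^2<r^2\}$.
\end{lemma}

\begin{proof}
Put $u=x-i\theta$ and $v=\mu+iy$. The symplectic form is
$\operatorname{Im}(du\wedge dv)$, so the complex curve
$e^{2\pi u}+e^{2\pi v}=1$ is Lagrangian. It is a sphere with three punctures.
Its ends are graphs of closed 1-forms over $Z_1,Z_2,Z_3$ which decay
exponentially. These forms are therefore exact, with exponentially decaying
primitives. Cut off the primitives far out, and then rescale $(x,\mu)$ by a
small constant, which preserves the Lagrangian condition.
\end{proof}

The next lemma is our version of the construction in \cite{ak} and
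\cite{aak}.

\begin{lemma}\label{lemma:disk}
The curve $c_0$ is capped.
\end{lemma}

\begin{proof}
Near each $c_i$ choose coordinates $(x,y)$, with $y\in S^1$, in which
$\sigma=dx\wedge dy$ and $Q=\{x\geq 0\}$. By (\ref{eq:area}) and Moser's
theorem there is a diffeomorphism $\jmath:P_0\to Q$ with
$\jmath^*\sigma=-\nu$ which takes the $i$-th boundary circle to $c_i$ and is
given near it by $(x,y)=(\mu,\frac12-\theta)$. Its graph
$\Gamma\subset Q\times P_0$ is a Lagrangian pair of pants.

Since $S\setminus Q$ is connected, there are arcs $\alpha_i$ as in
Lemma~\ref{lemma:block}(iii) which end on $c_i$ along $\{x\leq 0,\ y=0\}$ and
are otherwise disjoint from $Q$. For $i=1,2$ let $Y_i$ be the thimble of
$c_i$ in $A_i$, truncated so that its boundary is at $\mu=0$. Let $Y_0$ be the
annulus $c_0\times[-\frac12,0]\times\{0\}\subset C_0$.

The seven Lagrangian surfaces $\Gamma$, $E_i(\alpha_i)$, $Y_i$ are pairwise
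disjoint away from the three tori $c_i\times\{0\}\times S^1\subset C_i$.
Outside the $C_i$ this follows from Lemma~\ref{lemma:block}(iii). Inside $C_i$
and away from the torus, $\Gamma$ lies in $\{\mu>0\}$, $E_i(\alpha_i)$ lies
in $\{\mu=0\}$, and $Y_i$ lies in $\{\mu<0\}$. Near the torus these three
surfaces are exactly $Z_1$, $Z_2$ and $Z_3$.

Near each of the three tori, replace $Z_1\cup Z_2\cup Z_3$ by the surface of
Lemma~\ref{lemma:pants} with small $r$. This gives an embedded Lagrangian
surface $D$. For $i=1,2$, the $i$-th boundary circle of $\Gamma$ has been
joined to a pair of pants capped by two disks, that is, to a disk. The
remaining circle has been joined to a pair of pants with a disk and an
annulus attached, that is, to an annulus. So $D$ is a disk with boundary
$c_0\times\{-\frac12\}\times\{0\}$, and it has the required properties.
\end{proof}


\section{Twisting along Rim Tori}
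\label{sec:twist}

Regluing by a Dehn twist along $c$ is a Luttinger surgery on $T_c$
(cf.\ \cite{adk}). The following is a symplectic form of Gompf's lemma; a
closely related statement appears in \cite{aak}. The proof uses standard
features of almost toric fibrations \cite{sy}.

\begin{lemma}\label{lemma:fishtail}
Suppose that $c$ is capped by $D$. Every neighborhood of $T_c\cup D$ contains
a neighborhood $N$ with $H_2(N;\zz)=\zz[T_c]$ and the following property. Let
$X'$ be obtained from $X$ by regluing along
$S\times\{-\frac12\}\times S^1\subset C_0$ by a suitable area-preserving
representative of $t_c$, supported so close to $c$ that the change takes
place in $N$. Then there is a symplectomorphism $X'\to X$ which is the
identity outside a compact subset of $N$.
\end{lemma}

\begin{proof}
Take coordinates $(x,y)$ near $c=\{x=0\}$ with $\sigma=dx\wedge dy$. On
$\cc^2$ put $q=z_1z_2$ and
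\[
x=\pi(|z_1|^2-|z_2|^2),\quad y=\frac{\arg z_1}{2\pi},\quad
\mu+\tfrac12=\pi(1-|z_2|^2),\quad \theta=-\frac{\arg q}{2\pi}.
\]
These formulas identify a neighborhood of $T_c$ symplectically with a
neighborhood of the torus $\{x=0,\ |q|=1\}$. They identify a collar of $D$
with a collar of the Lagrangian disk $\{x=0,\ q\in[0,1]\}$. By the relative
form of Weinstein's neighborhood theorem, the identification extends over
neighborhoods of the two disks. So we may work in $\cc^2$.

Let $\mathbb{A}\subset\cc$ be a thin open regular neighborhood of
$\{|q|=1\}\cup[0,1]$. It is an annulus, so it has a proper submersion $k$ to
an interval, with circles as level sets, such that $k=|q|$ near the unit
circle. For small $\eta>0$ put
\[
N=\{|x|<\eta,\ q\in\mathbb{A}\},\qquad \Pi=(x,k(q)):N\longrightarrow B,
\]
where $B$ is an open rectangle. The function $x$ generates a circle action of
period one that preserves $q$. Hence $\Pi$ is a Lagrangian torus fibration.
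It has a single nodal fiber, over $n=(0,k(0))$, and $T_c$ is a regular fiber.
In particular $H_2(N;\zz)=\zz[T_c]$.

The monodromy around $n$ is the Dehn twist along the circle orbit. Let $I$ be
the integral of the Liouville form of $\cc^2$ over a cycle that forms a basis
of the first homology of the fiber together with the orbit. Then $I$ is a
multivalued action coordinate on $B\setminus\{n\}$ which changes by $\pm x$ on
going around $n$. The time-one maps of $x$ and $I$ are the identity.
Consequently, a multivalued function on an open subset of $B\setminus\{n\}$
whose branches differ by integer multiples of $x$ has a well-defined time-one
map, which is a symplectomorphism preserving the fibers of $\Pi$.

Represent $t_c$ by the time-one map of a function $f(x)$ with $f=0$ for
$x\leq-\eta'$ and $f=\pm x$ for $x\geq\eta'$, where $\eta'\ll\eta$. Then $X'$
is obtained by cutting along $\Pi^{-1}(\ell)$, where
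$\ell\subset B\setminus\{n\}$ is a short arc, and regluing by this map.
Consider the function equal to $f$ on one side of $\ell$ and to $0$ on the
other. Modulo $\zz x$ it is smooth around both ends of $\ell$, and it changes
by $\pm x$ on going around $\ell$.

There is a function $H$ on $B\setminus(\ell\cup\{n\})$, defined modulo
$\zz x$, which equals this function near $\ell$, equals $\pm I$ near $n$, and
vanishes near $\partial B$. To construct it, start with $x\vartheta$, where
$\vartheta$ is an $S^1$-valued function which vanishes near $\partial B$ and
has the appropriate opposite degrees $\pm1$ around $\ell$ and $n$. Near $\ell$
and near $n$ it differs from the prescribed function by a single-valued
function, which we multiply by a cutoff and add.

The time-one map of $H$ is the identity near the nodal fiber and near
$\partial N$. It therefore extends to a symplectomorphism of $X$ cut along
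$\Pi^{-1}(\ell)$. It is $t_c\times\mathrm{id}$ on one side of the cut and the
identity on the other. With the appropriate choice of side, it descends to
the required symplectomorphism.
\end{proof}

Let $\mathcal{C}$ consist of $c_0$ and the nonseparating vanishing cycles of
$A_1$ and $A_2$. For each $c\in\mathcal{C}$ fix $N=N_c$ and $t_c$ as in
Lemma~\ref{lemma:fishtail}. We take $N_c$ disjoint from
$\{\mu\leq-\frac58\}\subset C_0$, and also from $F$ if $c\neq c_0$. Let
$\mathcal{F}$ be the free group on the symbols $t_c$, $c\in\mathcal{C}$. A
word $w\in\mathcal{F}$ determines an area-preserving map of $S$, hence a
fibration $X(w)$ and an automorphism $w_*$ of $H_1:=H_1(\Sigma;\zz)$.

\begin{theorem}\label{theorem:words}
There is an action $L$ of $\mathcal{F}$ on $H_1$ by affine maps, with
\[
L(t_c)\,\xi=(t_c)_*\xi-m_c[c],\qquad m_c\in\zz,\qquad
m_c=0\ \text{ for } c\neq c_0,
\]
such that the following holds. For every $w\in\mathcal{F}$ there is a
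symplectomorphism $X(w)\to X$, and it takes the fiber class to the fiber
class whenever $L(w)$ fixes $0$.
\end{theorem}

\begin{proof}
The manifold $X(t_c\varphi)$ is obtained from $X(\varphi)$ by a second
regluing, by $t_c$ at the level $\mu=-\frac12$. Since $N_c$ misses the level
$\mu=-\frac34$, Lemma~\ref{lemma:fishtail} gives a symplectomorphism
$\Psi_c:X(t_c\varphi)\to X(\varphi)$, by the same formula for every $\varphi$.
Composing these maps and their inverses gives $\Psi_w:X(w)\to X$.

For $\xi\in H_1=H_1(S;\zz)$ let $\mathcal{R}(\xi)$ be the class of
$\xi\times\{0\}\times S^1\subset C_0$ in any of these manifolds, and orient
$T_c$ so that $[T_c]=\mathcal{R}([c])$. The cycles $\Psi_c(F)$ and $F$ differ
by a cycle in $N_c$. So $(\Psi_c)_*[F]=[F]+m_c[T_c]$ for an integer $m_c$
independent of $\varphi$, and $m_c=0$ if $N_c$ misses $F$. In
$X(t_c\varphi)$ we can slide $\mathcal{R}(\xi)$ past the second regluing to
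the level $\mu=-\frac58$. There it is represented by
$(t_c)_*^{-1}\xi\times S^1$, and it is fixed by $\Psi_c$. Therefore
\[
(\Psi_c)_*\big([F]+\mathcal{R}(\xi)\big)
=[F]+\mathcal{R}\big((t_c)_*^{-1}\xi+m_c[c]\big)
=[F]+\mathcal{R}\big(L(t_c)^{-1}\xi\big).
\]
By induction on the length of $w$ we get
$(\Psi_w)_*[F]=[F]+\mathcal{R}(L(w)^{-1}0)$.
\end{proof}


\section{Non-Isomorphism: Monodromy Groups}
\label{sec:monodromy}

A fiber sum of nontrivial relatively minimal Lefschetz fibrations of genus at
least two is minimal \cite{us}, so $X$ is minimal. By
Theorem~\ref{theorem:words}, it remains to choose gluing data for which $X$
is simply-connected and the fibrations $X(w)$ with $L(w)0=0$ fall into
infinitely many isomorphism classes.

\subsection{Genus Two}
We use Matsumoto's fibration \cite{ma} on
$(T^2\times S^2)\#4\overline{\mathbb{CP}}{}^2$. It comes from a factorization
$(t_{B_0}t_{B_1}t_{B_2}t_C)^2=t_{\partial S}$, where $C$ is separating. In a
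symplectic basis $a_1,b_1,a_2,b_2$ of $H_1$, the classes of the $B_j$ are, up
to sign and order, $e$, $f$ and one of $e\pm f$, where
\[
e=a_1+a_2,\qquad f=b_1+b_2 .
\]
The quotient of $\pi_1(\Sigma)$ by the vanishing cycles is $\zz^2$. (See
\cite{os1} for the vanishing cycles and \cite{os2} for the lift to
$\Mod(S)$.)

Put $e'=a_1-a_2$ and $f'=b_1-b_2$, and let $V=\langle e,f\rangle$ and
$V'=\langle e',f'\rangle$. These are mutually orthogonal direct summands of
$H_1$, with $e\cdot f=e'\cdot f'=2$. We have $2H_1\subset V+V'$. Modulo $2$,
$V$ and $V'$ become the same Lagrangian plane. Modulo an odd prime $p$ they
become complementary symplectic planes $V_p$ and $V'_p$.

The classes $e$ and $f'$ span an isotropic direct summand. So they are
represented by disjoint curves $c_1,c_2\subset S$ with connected complement.
Let $Q$ be a pair of pants bounded by $c_1$, $c_2$ and a band sum $c_0$ of
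the two. Then $S\setminus Q$ is connected, and $[c_0]=e\pm f'$.

All three $W_i$ will be conjugates of Matsumoto's factorization. Recall that
$\Mod(S)\to\Sp_4(\zz)$ is onto, and that its kernel is transitive on the
nonseparating curves in a given homology class. So we can obtain $W_1$ using
a map acting trivially on $H_1$, in such a way that $c_1$ is one of its
curves. Likewise we obtain $W_2$ using a map which fixes $a_1,b_1$ and negates
$a_2,b_2$, in such a way that $c_2$ is one of its curves. Finally we obtain
$W_0$ using a map $\varphi_0$ for which $(\varphi_0)_*V$ is complementary to
$V$ modulo $2$. Such a map exists because $\Sp_4(\zz)$ is transitive on the
Lagrangian planes in $\ff_2^4$.

The group $\pi_1(X)$ is a quotient of $\zz^2$, so it equals
$H_1/(V+V'+(\varphi_0)_*V)=0$. The Euler characteristic of $X$ is
$3\cdot4+2\cdot4=20$, and its signature is $-12$. By Freedman's theorem $X$ is
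homeomorphic to $3\mathbb{CP}^2\#15\overline{\mathbb{CP}}{}^2$.

\begin{lemma}\label{lemma:onto}
For all sufficiently large primes $p$, every element of $\Sp_4(\ff_p)$ is the
reduction of $w_*$ for some $w\in\mathcal{F}$ with $L(w)0=0$.
\end{lemma}

\begin{proof}
Let $K\subset\Sp_4(\zz)$ be the image of $\mathcal{F}$, and let $K_0$ be the
image of $\{w: L(w)0=0\}$. Let $p$ be odd. The transvections along
$e,f,e',f'$ generate $\mathrm{SL}(V_p)\times\mathrm{SL}(V'_p)$. Under this
group every nonzero vector is equivalent to $e$, to $e'$, or to $[c_0]$. So
the reduction of $K$ contains all transvections, and it equals
$\Sp_4(\ff_p)$. In particular $K$ acts irreducibly on
$H_1\otimes\mathbb{Q}$.

We claim that $K_0$ has finite index in $K$. This is clear if $m_{c_0}=0$, so
assume $m_{c_0}\neq 0$. The product of the three nonseparating twists in one
half of $W_1$ acts trivially on $V'$. On $V$ it acts with determinant one and
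trivial square, hence as $\pm1$. The sign is $-1$, because the product of two
of the factors has trace $-2$ on $V$, whereas the inverse of the third has
trace $2$. The same applies to $W_2$ with $V$ and $V'$ exchanged. Thus
$L(\mathcal{F})$ contains the map $\xi\mapsto-\xi$. Its commutator with
$L(t_{c_0})$ is the translation by $\pm2m_{c_0}[c_0]$.

The translations in $L(\mathcal{F})$ therefore form a nonzero $K$-invariant
subgroup $\Lambda\subset H_1$, which has finite index by irreducibility. The
words with $L(w)0\in\Lambda$ form a subgroup of finite index in
$\mathcal{F}$. Each of them can be multiplied by a word acting as a
translation so that the product fixes $0$. This proves the claim.

Let $p$ be an odd prime larger than the index. Every element of $K$ has a
power in $K_0$ with exponent between $1$ and $p-1$. Hence the reduction of
$K_0$ contains every element of order $p$, and in particular every
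transvection.
\end{proof}

Call an odd prime $p$ \emph{reducing} for a fibration if the monodromy group
acts reducibly on $H_1(\Sigma;\ff_p)$. The set of reducing primes is an
isomorphism invariant.

\begin{lemma}\label{lemma:primes}
Each $X(w)$ has only finitely many reducing primes. Every sufficiently large
prime is reducing for some $X(w)$ with $L(w)0=0$.
\end{lemma}

\begin{proof}
Modulo $p$, the monodromy group of $X(w)$ contains
$\mathrm{SL}(V_p)\times\mathrm{SL}(V'_p)$, whose only nonzero proper invariant
subspaces are $V_p$ and $V'_p$. Since $X(w)\cong X$ is simply-connected, some
vanishing cycle has a class $\xi\notin V+V'$. Write $2\xi=v+v'$ with $v\in V$
and $v'\in V'$. Both terms are nonzero, because $V$ and $V'$ are direct
summands. For all but finitely many $p$ they remain nonzero modulo $p$, and
then the transvection along $\xi$ preserves neither $V_p$ nor $V'_p$.

For the second statement, use Lemma~\ref{lemma:onto} to find $w$ with
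$L(w)0=0$ and $w_*\equiv(\varphi_0)_*^{-1}$ modulo $p$. The class of every
vanishing cycle of $X(w)$ then reduces into $V_p$ or $V'_p$, so the monodromy
group preserves $V_p$.
\end{proof}

Finitely many isomorphism classes could account for only finitely many
reducing primes. This proves Theorem~\ref{theorem:main} for $g=2$.

\subsection{Higher Genus}\label{sec:higher}
Let $g\geq3$, and let $\gamma_1,\dots,\gamma_{2g}\subset S$ be a chain of
curves. We take each $W_i$ to be the chain relation
\[
(t_{\gamma_1}\cdots t_{\gamma_{2g}})^{4g+2}=t_{\partial S}.
\]
The chain kills $\pi_1(\Sigma)$, so $X$ is simply-connected. Let
$G\subset\Mod(\Sigma)$ be generated by the $t_{\gamma_j}$. It contains the
hyperelliptic involution
$\iota=(t_{\gamma_1}\cdots t_{\gamma_{2g}})^{2g+1}$ as a central element. By a
theorem of A'Campo \cite{ac}, the image of $G$ in $\Sp_{2g}(\zz)$ contains
every matrix congruent to the identity modulo $2$.

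A regular neighborhood of $\gamma_1\cup\gamma_2\cup\gamma_3$ is a torus with
two boundary curves, which are exchanged by $\iota$. The curves
$c_1=\gamma_1$ and $c_2=\gamma_3$ cut it into two pairs of pants. Let $Q$ be
one of these, and let $c_0$ be its third boundary curve. Then $S\setminus Q$
is connected. Choose a symplectic basis of $H_1$ with $a_1=[\gamma_1]$,
$b_1=[\gamma_2]$ and $a_2=[c_0]$.

Let $\mathcal{I}\subset\Mod(\Sigma)$ be the Torelli group, and let
\[
\tau:\mathcal{I}\longrightarrow
U=\textstyle\bigwedge^3H_1\big/\big(H_1\wedge\sum_j a_j\wedge b_j\big)
\]
be the Johnson homomorphism (see \cite{jo} and \cite[Section 6.6]{fm}). The
group $U$ is free abelian, $\tau$ is equivariant under conjugation, and
\[
u:=\tau\big(t_{c_0}t_{\iota(c_0)}^{-1}\big)=\pm\,a_1\wedge b_1\wedge a_2 .
\]
Since $\iota$ acts as $-1$ on $H_1$, we can define
$\kappa(\phi)=\tau(\phi\iota\phi^{-1}\iota^{-1})$ for every
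$\phi\in\Mod(\Sigma)$. Equivariance of $\tau$ gives
\begin{equation}\label{eq:kappa}
\kappa(\phi\phi')=\kappa(\phi)+\phi_*\kappa(\phi'),\quad
\kappa|_G=0,\quad \kappa(t_{c_0})=u,\quad \kappa|_{\mathcal{I}}=2\tau .
\end{equation}

By A'Campo's theorem there is a word $z\in\mathcal{F}$, not involving
$t_{c_0}$, which acts on $H_1$ as the square of the transvection along
$a_1+a_3$. Put
\[
w=t_{c_0}\,z\,t_{c_0}^{-1}z^{-1}.
\]
The map $L(z)$ is linear and symplectic, and it fixes $[c_0]$. It therefore
commutes with $L(t_{c_0})$, and $L(w)$ is the identity. In particular $w$
acts trivially on $H_1$, and (\ref{eq:kappa}) gives
\begin{equation}\label{eq:value}
\kappa(w^k)=k\,(u-z_*u)=\pm\,2k\;a_1\wedge a_2\wedge a_3 .
\end{equation}

\begin{lemma}\label{lemma:johnson}
Let $k\geq1$ be odd, and let $G_k$ be the monodromy group of $X(w^k)$. The
largest odd integer $n$ with $\tau(G_k\cap\mathcal{I})\subset nU$ is $k$.
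\end{lemma}

\begin{proof}
The group $G_k$ is generated by $G$ and $w^kGw^{-k}$. By (\ref{eq:kappa}) and
(\ref{eq:value}), the set of $\phi$ with $\kappa(\phi)\in kU$ is a subgroup
containing $G$ and $w^k$, so it contains $G_k$. For
$\phi\in G_k\cap\mathcal{I}$ we get $2\tau(\phi)\in kU$, and hence
$\tau(\phi)\in kU$.

On the other hand $G_k$ contains $\iota$ and $w^k\iota w^{-k}$, so
$\tau(G_k\cap\mathcal{I})$ contains $\kappa(w^k)$. The element
$a_1\wedge a_2\wedge a_3$ is primitive in $U$, because this monomial does not
occur in any element of $H_1\wedge\sum_j a_j\wedge b_j$. So
(\ref{eq:value}) shows that $n$ divides $k$.
\end{proof}

The integer in Lemma~\ref{lemma:johnson} depends only on the conjugacy class
of $G_k$. Hence the fibrations $X(w^k)$, $k=1,3,5,\dots$, are pairwise
non-isomorphic, and Theorem~\ref{theorem:main} is proved.


\section{Generalization to Other Hyperelliptic Summands}
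\label{sec:generalization}

The argument for $g\geq3$ uses little about the chain relation.

\begin{theorem}\label{theorem:general}
Let $g\geq3$, and let $M_0,M_1,M_2$ be relatively minimal Lefschetz fibrations
of genus $g$ over $S^2$, each with a section of square $-1$. Suppose that
their monodromy groups commute with $\iota$, and that each has
$\gamma_1,\dots,\gamma_{2g}\subset\Sigma$ among the vanishing cycles of a
distinguished system of paths. Then the untwisted fiber sum
$M_0\#_\Sigma M_1\#_\Sigma M_2$ has a symplectic form and infinitely many
pairwise non-isomorphic Lefschetz fibrations of genus $g$ with homologous
symplectic fibers.
\end{theorem}

\begin{proof}
The sections provide factorizations $W_0,W_1,W_2$. Two nonseparating curves
in $S$ that are isotopic in $\Sigma$ differ by an element of the kernel of
$\Mod(S)\to\Mod(\Sigma)$. Indeed, after an ambient isotopy of $\Sigma$ taking
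the first curve to the second, we can move $\Delta$ back to its place in the
connected complement of the second. Conjugating by such elements, we may
assume that $\gamma_1$ occurs in $W_1$ and $\gamma_3$ occurs in $W_2$. This
does not change the monodromy in $\Mod(\Sigma)$.

With $Q$ as in Section~\ref{sec:higher} we obtain gluing data, and $X$ is the
given fiber sum. The rest of Section~\ref{sec:higher} takes place in
$\Mod(\Sigma)$. It uses only that the three monodromy groups contain $G$ and
commute with $\iota$, and that the image of $\mathcal{F}$ contains the
$t_{\gamma_j}$ as images of generators other than $t_{c_0}$. So it applies
without change.
\end{proof}

For example, let each $M_i$ be the double cover of
$\mathbb{CP}^1\times\mathbb{CP}^1$ branched along a generic curve of bidegree
$(2g+2,2)$. Its fibration of genus $g$ has monodromy
\[
(t_{\gamma_1}\cdots t_{\gamma_{2g}}t_{\gamma_{2g+1}}^2t_{\gamma_{2g}}\cdots
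t_{\gamma_1})^2=1
\]
and has sections of square $-1$ (see \cite{gs} and \cite{ta}). The fiber sum
is the double cover branched along a smooth curve of bidegree $(2g+2,6)$,
which is a Horikawa surface with $K^2=4g-4$ and $p_g=2g$. So for every
$g\geq3$ the smooth manifold underlying this surface carries infinitely many
Lefschetz fibrations of genus $g$.

\begin{remark}
Our total spaces are minimal, so none of these fibrations comes from a pencil
with base points. Moreover, the members of each family are related by partial
conjugations. We therefore do not decide whether a simply-connected manifold
can carry infinitely many Lefschetz pencils of the same genus and with the
same positive number of base points, and we do not answer
\cite[Question 1.11]{ls}.
\end{remark}


\end{document}
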